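\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}
\newcommand{\SD}{\textsc{Sparse Deletion}}
\newcommand{\DPart}{\textsc{Density Partition}}

\title{Destroying Densest Subgraphs by Deleting a Sparse Set:\\ Approximation Schemes for the Mad Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho^*(G)$ be the largest ratio of edges to vertices in a subgraph of~$G$.
Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok recently proved that a graph with $\rho^*(G)<\tau_1+\dots+\tau_k$ has a vertex partition whose $i$-th part has maximum density below~$\tau_i$.
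Nadara and Smulewicz had given polynomial-time algorithms for splitting off a part with threshold $1/2$ or~$1$.
We make the theorem algorithmic for all thresholds, up to an arbitrarily small loss.

Given $G$, $\alpha>0$, and $\eps>0$, we find in time $2^{O(1/\eps)}n^{O(1)}$ a vertex set of maximum density below~$\alpha$ whose deletion empties $G$ or lowers $\rho^*(G)$ by at least $(1-\eps)\alpha$.
The loss does not depend on the density of~$G$, and the constant~$1$ is best possible.
If the thresholds sum to at least $(1+\eps)\rho^*(G)$, then we find a partition into any number of parts in linear time for fixed~$\eps$, even when vertices have lists of admissible parts.
In particular, for fixed~$d$, graphs of maximum average degree at most~$d$ can be list-colored in linear time with bounded monochromatic components and the optimal number $\lfloor d/2\rfloor+1$ of colors per list.
\end{abstract}

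\section{Introduction}

The density of a graph is its number of edges divided by its number of vertices.
We write $\rho^*(G)$ for the density of a densest subgraph of~$G$, so the maximum average degree is $\mad(G)=2\rho^*(G)$.
Bazgan, Nichterlein, and Vazquez Alferez~\cite{BNV} asked how hard it is to lower $\rho^*(G)$ by deleting \emph{few} vertices.
They showed that this is NP-complete on planar bipartite graphs and W[2]-hard for the number of deletions.
It is also NP-hard to approximate within a sublogarithmic factor~\cite{CCK}.

The picture changes if the deleted set has to be \emph{sparse} instead of small.
By a theorem of Nadara and Smulewicz~\cite{NS}, one can find in polynomial time an independent set whose deletion lowers $\rho^*$ by~$1/2$, and an induced forest whose deletion lowers it by~$1$, provided that $\rho^*$ is at least that large.
Independent sets and forests are exactly the graphs with $\rho^*<1/2$ and $\rho^*<1$, respectively.
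Hendrey, Norin, and Wood had asked whether such sets exist for every threshold.
Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP} answered this in October 2026 with the following \emph{mad partition theorem}.
\begin{quote}
If $\tau_1,\dots,\tau_k>0$ and $\rho^*(G)<\tau_1+\dots+\tau_k$, then $V(G)$ has a partition $V_1,\dots,V_k$ with $\rho^*(G[V_i])<\tau_i$ for all~$i$.
\end{quote}
We ask whether these partitions can be found efficiently.
To our knowledge, no polynomial-time algorithm for general thresholds was known, even if the thresholds may be exceeded by a factor $1+\eps$.

\subparagraph*{Our contributions.}
Table~\ref{tab:overview} summarizes the results. All algorithms are deterministic.
Our main theorem extends the algorithm of Nadara and Smulewicz to every threshold.

\begin{theorem}\label{thm:main}
Given a graph~$G$ and rationals $\alpha>0$ and $0<\eps\le1$, one can compute a set $S\subseteq V(G)$ with
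\[
\rho^*(G[S])<\alpha
\qquad\text{and}\qquad
\rho^*(G-S)\le\max\{0,\ \rho^*(G)-(1-\eps)\alpha\}
\]
in time $2^{O(1/\eps)}$ times a fixed polynomial in the input length.
\end{theorem}

The running time stays polynomial for $\eps=1/\log n$.
The error is $\eps\alpha$ rather than $\eps\rho^*(G)$.
This matters when $\alpha$ is a constant and $G$ is dense, since an error of $\eps\rho^*(G)$ would then exceed the entire gain.
The factor $1-\eps$ cannot be raised above~$1$.
Indeed, if $2\alpha$ is an integer, then a set $S$ with $\rho^*(K_n[S])<\alpha$ has at most $2\alpha$ vertices, and deleting it lowers $\rho^*(K_n)$ by at most~$\alpha$.

If an error of $\eps\rho^*(G)$ is acceptable, then all parts can be found at once in linear time, and lists can be respected.

\begin{theorem}\label{thm:linear}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $0<\eps\le1$.
Let each color~$c$ have a rational threshold $\tau_c>0$, and let each vertex~$v$ have a nonempty list $L(v)$ of colors with
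\[
\sum_{c\in L(v)}\tau_c\ \ge\ (1+\eps)\rho^*(G).
\]
Then one can color every vertex from its list so that each color class $V_c$ satisfies $\rho^*(G[V_c])<\tau_c$.
After reading the lists, this takes $2^{O(1/\eps)}(n+m)$ arithmetic operations.
\end{theorem}

\begin{table}[t]
\caption{Algorithmic guarantees. Here $\eps$, $s$, and $d$ are fixed.}
\label{tab:overview}
\smallskip
\begin{tabularx}{\textwidth}{Xll}
\toprule
Deleted set $S$ & Decrease of $\rho^*$ & Time \\
\midrule
$\rho^*(G[S])<\alpha$, $\alpha\in\{1/2,1\}$ & $\alpha$ & polynomial \cite{NS}\\
$\rho^*(G[S])<\alpha$, $\alpha$ an integer & $(\alpha+1)/2$ & polynomial \cite{NS}\\
$\rho^*(G[S])<\alpha$, any $\alpha>0$ & $(1-\eps)\alpha$ & polynomial (Theorem~\ref{thm:main})\\
Trees on at most $s$ vertices & $(1-\eps)s/(s+1)$ & polynomial (Theorem~\ref{thm:main})\\
\midrule
Partition & Hypothesis & Time\\
\midrule
$\rho^*(G[V_i])<\tau_i$ for all $i$ & $(1+\eps)\rho^*(G)\le\sum_i\tau_i$ & linear (Theorem~\ref{thm:linear})\\
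$\lfloor d/2\rfloor+1$ parts, bounded components & $\mad(G)\le d$ & linear (Corollary~\ref{cor:clustered})\\
\bottomrule
\end{tabularx}
\end{table}

The loss can sometimes be removed.
For two parts it disappears when one threshold is a constant below one that is not of the form $s/(s+1)$ (Corollary~\ref{cor:exact}).
It can also be traded for one additional independent set (Corollary~\ref{cor:extra}).
We do not obtain a lossless polynomial-time algorithm for all thresholds; this remains open.

\subparagraph*{Our approach.}
Give each vertex~$v$ a weight $q_v>0$, and charge it the fraction $q_u/(q_u+q_v)$ of each incident edge $uv$.
These fractions are the Bradley--Terry probabilities~\cite{BT}.
Multiplied by~$q_v$, they become symmetric in $u$ and~$v$.
Hence Lov\'asz's local search for splitting maximum degree~\cite{Lov} also splits the charges among the parts.
We claim no novelty for using such weights to prove that a partition exists.

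The difficulty is the running time.
Weights that balance the charges may span an exponential range, and local search for weighted cuts is PLS-complete~\cite{SY}.
We therefore cut the weight scale into windows of bounded ratio and treat the windows one at a time, without returning to an earlier one.
A vertex just below a window boundary then suffers an error comparable to~$\alpha$.
Shifting the boundaries, as in Baker's technique~\cite{Bak}, would make such vertices rare.
That is not enough, because $\rho^*$ is a maximum over all subgraphs.

Our key step is to fix the boundaries first and choose the weights afterwards, so that \emph{every} vertex near a boundary has enough spare capacity to pay for its own error.
We find such weights by repeatedly increasing the weight of a vertex that lacks this capacity.
A vertex spends only a small fraction of its ascent near a boundary, and this forces the process to stop.

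\subparagraph*{Further related work.}
For edge deletion, Bentert et al.~\cite{BBFHN} determined the complexity for every fixed target density.
Structural parameters for vertex deletion are studied in~\cite{RBHN}.
Cranston and Yancey~\cite{CY} found sharp density bounds for partitions into an independent set and a forest with small components.

Hendrey and Wood~\cite{HW} showed that graphs with $\mad(G)\le d$ can be colored from lists of size $\lfloor 2d/3\rfloor+1$ with monochromatic components of order $O(d)$.
For ordinary colorings, Grzesik et al.~\cite{GKKLP} settled the question: their theorem shows that $\lfloor d/2\rfloor+1$ colors suffice, which matches a lower bound of Havet and Sereni~\cite{HS}.

Several of our ingredients have precedents.
Bhalgat, Chakraborty, and Khanna~\cite{BCK} process players in blocks of similar weight to compute $(3+\eps)$-approximate equilibria of cut games; there the weights are given and cannot be adapted to the blocks.
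Raising the heights of overloaded vertices goes back to push--relabel algorithms~\cite{GT}.
Coloring a graph layer by layer, with edges between layers charged to the later endpoint, is also used in~\cite{HW}.

\section{Preliminaries}

\subparagraph*{Notation.}
Graphs are finite, simple, and undirected.
For $G=(V,E)$ we put $n=|V|$ and $m=|E|$.
The neighborhood of~$v$ is $N(v)$, and $e(X)$ is the number of edges of $G[X]$.
Thus $\rho^*(G)=\max_{\emptyset\ne X\subseteq V}e(X)/|X|$, and we let $\rho^*=0$ for the graph without vertices.
The value $\rho^*(G)$ can be computed in polynomial time~\cite{Gol}.
Parts of a partition may be empty.

\subparagraph*{Problem definitions.}
We consider two search problems.

\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\SD}\\
\textbf{Input:} & A graph $G$ and rationals $\alpha>0$ and $0<\eps\le1$.\\
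\textbf{Output:} & A set $S$ with $\rho^*(G[S])<\alpha$ and $\rho^*(G-S)\le\max\{0,\rho^*(G)-(1-\eps)\alpha\}$.
\end{tabularx}

\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\DPart}\\
\textbf{Input:} & A graph $G$ and positive rationals $\tau_1,\dots,\tau_k$ with $\rho^*(G)<\sum_i\tau_i$.\\
\textbf{Output:} & A partition $V_1,\dots,V_k$ of $V(G)$ with $\rho^*(G[V_i])<\tau_i$ for all $i$.
\end{tabularx}

\subparagraph*{Useful observations.}
A \emph{fractional orientation} splits each edge into two nonnegative shares that sum to one, one for each endpoint.
The \emph{load} of a vertex is the sum of its shares.
We need only the easy direction of the duality between orientations and density~\cite{Cha}.

\begin{observation}\label{obs:orient}
Suppose that a nonempty graph $G$ has a fractional orientation with all loads at most~$\tau$.
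Then $\rho^*(G)\le\tau$. If all loads are below~$\tau$, then $\rho^*(G)<\tau$.
\end{observation}
\begin{proof}
Each edge of $G[X]$ contributes one to the total load of~$X$.
\end{proof}

\begin{observation}\label{obs:trees}
For an integer $s\ge1$, we have $\rho^*(G)<s/(s+1)$ if and only if every component of~$G$ is a tree on at most $s$ vertices.
In this case $\rho^*(G)\le(s-1)/s$.
\end{observation}
\begin{proof}
A cycle has density one, a tree on $t$ vertices has density $(t-1)/t$, and some densest subgraph is connected.
\end{proof}

\section{Heights and Windows}\label{sec:heights}

Both algorithms use the following setup.
Fix a rational $0<\eta\le1$ and a positive integer~$P$, and put
\[
\lambda=1+\eta,\qquad K=\lambda^P\le e^{\eta P}.
\]
A \emph{height function} $h$ assigns a nonnegative integer to each vertex.
It determines weights, shares, and loads by
\[
q_v=\lambda^{h(v)},\qquad
\varphi(v,u)=\frac{q_u}{q_u+q_v},\qquad
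\ell(v)=\sum_{u\in N(v)}\varphi(v,u).
\]
Here $\varphi(v,u)$ is the share of~$v$ in the edge $uv$.
Since $\varphi(v,u)+\varphi(u,v)=1$, this is a fractional orientation.
Each edge also receives the symmetric weight
\begin{equation}\label{eq:sym}
w_{uv}=\frac{q_uq_v}{q_u+q_v}=q_v\,\varphi(v,u)=q_u\,\varphi(u,v).
\end{equation}

For $j\ge0$, the $j$-th \emph{window} is the set of vertices with $jP\le h(v)<(j+1)P$.
Weights within a window differ by a factor less than~$K$.
The \emph{exposure} of~$v$ is
\[
x(v)=\lambda^{(h(v)\bmod P)-P}\in(0,1).
\]
It decays exponentially with the distance from $v$ to the next window above it.

\begin{lemma}\label{lem:cross}
If $uv\in E$ and $u$ lies in a higher window than~$v$, then $\varphi(v,u)\ge1-x(v)$.
\end{lemma}
\begin{proof}
We have $h(u)-h(v)\ge P-(h(v)\bmod P)$, so $q_v/q_u\le x(v)$.
Hence $\varphi(v,u)\ge1/(1+x(v))\ge1-x(v)$.
\end{proof}

To \emph{raise} a vertex means to increase its height by one.
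The next lemma bounds the average load and the average exposure along an arbitrary sequence of raises.

\begin{lemma}\label{lem:raises}
Let $\rho\ge\rho^*(G)$.
Start with all heights zero and perform any $T$ raises.
Let $\ell_t$ and $x_t$ be the load and exposure of the vertex raised in step~$t$, measured just before that step.
Then
\[
\sum_{t=1}^T\ell_t\le\lambda\Bigl(\rho T+\frac m\eta\Bigr)
\qquad\text{and}\qquad
\sum_{t=1}^Tx_t\le\frac{T}{\eta P}.
\]
\end{lemma}
\begin{proof}
For real numbers $a,b$ let $g(a,b)=-\log_\lambda(\lambda^{-a}+\lambda^{-b})$, and define
\[
\Gamma(h)=\sum_{uv\in E}g(h(u),h(v)).
\]
For $z\in[a,a+1]$ we have
\[
\frac{\partial}{\partial z}g(z,b)=\frac{\lambda^b}{\lambda^z+\lambda^b}\ge\frac1\lambda\cdot\frac{\lambda^b}{\lambda^a+\lambda^b}.
\]
So raising~$v$ increases the term of each edge $uv$ by at least $\varphi(v,u)/\lambda$.
Step~$t$ therefore increases $\Gamma$ by at least $\ell_t/\lambda$.

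Initially $\Gamma=-m\log_\lambda2\ge-m/\eta$, because $(1+\eta)^{1/\eta}\ge2$.
For the final heights~$h$, the inequality $g(a,b)\le\min\{a,b\}$ gives
\[
\Gamma(h)\le\sum_{uv\in E}\min\{h(u),h(v)\}
=\sum_{i\ge1}e(\{v:h(v)\ge i\})
\le\rho\sum_{v\in V}h(v)=\rho T.
\]
This proves the first bound.

For the second bound, fix a vertex~$v$.
Its exposures at its own raises run through the increasing sequence $\lambda^{-P},\lambda^{-P+1},\dots,\lambda^{-1}$ and then repeat.
One period has sum less than $1/(\lambda-1)=1/\eta$.
An initial segment of an increasing sequence has average at most that of the whole sequence.
Hence the $h(v)$ raises of~$v$ have total exposure at most $h(v)/(\eta P)$.
Summing over all vertices finishes the proof.
\end{proof}

\section{\SD}

\subsection{Choosing the heights}

Throughout this subsection and the next, let $\rho=\rho^*(G)$ and assume $1/3\le\alpha\le\rho$.
The other values of~$\alpha$ are handled in the proof of Theorem~\ref{thm:main}.
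Set
\[
\eta=\Bigl\lceil\frac{8\rho}{\eps\alpha}\Bigr\rceil^{-1},\qquad
P=\Bigl\lceil\frac8{\eps\eta}\Bigr\rceil.
\]
Then
\begin{equation}\label{eq:params}
\eta\rho\le\frac{\eps\alpha}8,\qquad
\frac1\eta\le\frac{9\rho}{\eps\alpha},\qquad
\frac1{\eta P}\le\frac\eps8,\qquad
K\le e^{8/\eps+1}.
\end{equation}
In particular, the bound on the weight ratio within a window depends only on~$\eps$.

\begin{lemma}\label{lem:reserve}
In time polynomial in the input length and $1/\eps$, one can compute heights such that every vertex~$v$ satisfies
\begin{equation}\label{eq:reserve}
\ell(v)\le\rho+\frac{\eps\alpha}2-\alpha\,x(v).
\end{equation}
\end{lemma}
\begin{proof}
Start with all heights zero. While some vertex violates~\eqref{eq:reserve}, raise it.
After $T$ steps, Lemma~\ref{lem:raises} yields
\[
T\Bigl(\rho+\frac{\eps\alpha}2-\frac{\alpha}{\eta P}\Bigr)
\le\sum_{t=1}^T\ell_t
\le(1+\eta)\rho T+\frac{2m}\eta.
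\]
By~\eqref{eq:params}, this implies $T\eps\alpha/4\le2m/\eta$, and so
\[
T\le\frac{72\,m\rho}{(\eps\alpha)^2}=O(mn/\eps^2).
\]
Thus the process stops after polynomially many steps, and then \eqref{eq:reserve} holds at every vertex.
No height exceeds~$T$, so all weights, loads, and exposures are rationals of polynomial bit length.
\end{proof}

\subsection{Choosing the deleted set}

Fix the heights of Lemma~\ref{lem:reserve}.
We build~$S$ by processing the nonempty windows from the highest to the lowest.
Let $W$ be the current window and let $U$ be the union of the higher windows.
The set $S\cap U$ has been chosen and will not change.
For $v\in W$ define
\[
b(v)=|N(v)\cap S\cap U|,\qquad
\ell_S(v)=b(v)+\sum_{u\in N(v)\cap S\cap W}\varphi(v,u).
\]
The value $\ell_S(v)$ depends neither on whether $v$ itself is in~$S$ nor on the lower windows.

\begin{lemma}\label{lem:window}
With at most $4K|W|/\eps$ insertions and removals of single vertices, one can choose $S\cap W$ so that
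\[
\ell_S(v)<\alpha\quad\text{for }v\in W\cap S,
\qquad
\ell_S(v)\ge\Bigl(1-\frac\eps2\Bigr)\alpha\quad\text{for }v\in W\setminus S.
\]
\end{lemma}
\begin{proof}
Start with $S\cap W=\emptyset$.
As long as some $v\in W$ violates its condition, insert it into~$S$ or remove it from~$S$.
Put $\alpha_0=(1-\eps/4)\alpha$ and
\[
\Phi=\sum_{uv\in E(G[S\cap W])}w_{uv}+\sum_{v\in S\cap W}q_v\,(b(v)-\alpha_0).
\]
By~\eqref{eq:sym}, inserting~$v$ changes $\Phi$ by $q_v(\ell_S(v)-\alpha_0)$, and removing~$v$ changes it by the negative of this amount.
We insert only if $\ell_S(v)<(1-\eps/2)\alpha$, and we remove only if $\ell_S(v)\ge\alpha$.
So every step lowers $\Phi$ by at least $q_{\min}\eps\alpha/4$, where $q_{\min}$ is the least weight in~$W$.
Initially $\Phi=0$, and at all times
\[
\Phi\ge-\alpha\sum_{v\in W}q_v\ge-\alpha Kq_{\min}|W|.
\]
The bound on the number of steps follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
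If $\alpha<1/3$, replace it by $1/3$.
This is harmless: a set~$S$ with $\rho^*(G[S])<1/3$ is independent, and the required decrease only grows.
If now $\alpha>\rho^*(G)$, return $S=V$.
Otherwise compute the heights of Lemma~\ref{lem:reserve} and apply Lemma~\ref{lem:window} to each window.
There are at most $4Kn/\eps$ insertions and removals, so the running time is as claimed.

\emph{The deleted set.}
Orient $G[S]$ as follows.
Split each edge inside a window according to~$\varphi$.
Assign each edge between two windows entirely to its lower endpoint.
The load of $v\in S$ is then $\ell_S(v)<\alpha$.
By Observation~\ref{obs:orient}, $\rho^*(G[S])<\alpha$.

\emph{The remaining graph.}
Split every edge of $G-S$ according to~$\varphi$, including the edges between windows.
Let $v\notin S$.
By Lemmas~\ref{lem:cross} and~\ref{lem:window},
\[
\sum_{u\in N(v)\cap S}\varphi(v,u)
\ge(1-x(v))\,\ell_S(v)
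\ge(1-x(v))\Bigl(1-\frac\eps2\Bigr)\alpha
\ge\Bigl(1-\frac\eps2\Bigr)\alpha-\alpha x(v).
\]
Subtracting this from~\eqref{eq:reserve}, we find that the load of~$v$ in $G-S$ is at most
\[
\Bigl(\rho+\frac{\eps\alpha}2-\alpha x(v)\Bigr)
-\Bigl(\Bigl(1-\frac\eps2\Bigr)\alpha-\alpha x(v)\Bigr)
=\rho-(1-\eps)\alpha.
\]
Hence either $G-S$ has no vertices, or $\rho^*(G-S)\le\rho-(1-\eps)\alpha$ by Observation~\ref{obs:orient}.
\end{proof}

\section{\DPart}

\subsection{Polynomial-time solvable cases}

Since the error in Theorem~\ref{thm:main} is proportional to~$\alpha$, the theorem can be iterated without shrinking~$\eps$.
One threshold, say the largest, incurs no loss at all.

\begin{corollary}\label{cor:parts}
Let $0<\eps\le1$.
Instances of \DPart{} with
\[
\rho^*(G)<(1-\eps)(\tau_1+\dots+\tau_{k-1})+\tau_k
\]
can be solved in time $2^{O(1/\eps)}$ times a fixed polynomial in the input length.
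\end{corollary}
\begin{proof}
For $i=1,\dots,k-1$, apply Theorem~\ref{thm:main} with $\alpha=\tau_i$ to the remaining graph, and let $V_i$ be the deleted set.
The set $V_k$ of vertices left at the end satisfies
\[
\rho^*(G[V_k])\le\max\Bigl\{0,\ \rho^*(G)-(1-\eps)\sum_{i<k}\tau_i\Bigr\}<\tau_k.\qedhere
\]
\end{proof}

Below one, the possible values of $\rho^*$ are isolated.
The gap to the next value can absorb the loss.

\begin{corollary}\label{cor:exact}
Fix $k\ge2$ and positive rationals $\tau_1,\dots,\tau_{k-1}$ with $\tau_1<1$.
Given a graph $G$ and a rational $\tau_k>0$ with $\rho^*(G)\le\tau_1+\dots+\tau_k$, one can compute in polynomial time a partition with
\[
\rho^*(G[V_1])\le\tau_1\qquad\text{and}\qquad\rho^*(G[V_i])<\tau_i\quad\text{for }i\ge2.
\]
The first inequality is also strict unless $1/(1-\tau_1)$ is an integer.
\end{corollary}
\begin{proof}
Let $s\ge1$ be the integer with $(s-1)/s\le\tau_1<s/(s+1)$, and put $\tau_1'=s/(s+1)$.
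There is a constant $\eps>0$ with
\[
(1-\eps)(\tau_1'+\tau_2+\dots+\tau_{k-1})>\tau_1+\tau_2+\dots+\tau_{k-1}.
\]
Apply Corollary~\ref{cor:parts} with $\tau_1'$ in place of~$\tau_1$.
Observation~\ref{obs:trees} gives $\rho^*(G[V_1])\le(s-1)/s\le\tau_1$.
The last inequality is strict unless $1/(1-\tau_1)=s$.
\end{proof}

For arbitrary thresholds, an independent set can absorb the loss instead.
The resulting algorithm is fixed-parameter tractable in the smaller threshold.

\begin{corollary}\label{cor:extra}
Let $0<\tau_1\le\tau_2$ be rationals with $\rho^*(G)<\tau_1+\tau_2$.
In time $2^{O(\tau_1)}$ times a polynomial, one can partition $V(G)$ into an independent set and two sets $V_1,V_2$ with $\rho^*(G[V_i])<\tau_i$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:parts} to the thresholds $1/2,\tau_1,\tau_2$ with $\eps=1/(2\tau_1+1)$.
Its hypothesis holds because $(1-\eps)(1/2+\tau_1)=\tau_1$.
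\end{proof}

\subsection{A linear-time algorithm with lists}

We now prove Theorem~\ref{thm:linear}.
After decreasing $\eps$ by a factor of at most two, we may assume that $1/\eps$ is an integer.
Put
\[
\tau=\min_{v\in V}\sum_{c\in L(v)}\tau_c,\qquad
\rho=\frac{\tau}{1+\eps},\qquad
\eta=\frac\eps{16},\qquad
P=\frac{256}{\eps^2}.
\]
Then $\rho\ge\rho^*(G)$, $\eta P=16/\eps$, and $K\le e^{16/\eps}$.
The algorithm does not need to compute $\rho^*(G)$.

This time we stop raising a vertex as soon as it leaves the lowest window.
The vertices that leave span only a quarter of the edges, so we can afford to recurse on them.

\begin{lemma}\label{lem:peel}
With $O(n+Pm)$ arithmetic operations, one can compute heights in $\{0,\dots,P\}$ such that the set $X=\{v:h(v)=P\}$ has the following properties.
\begin{enumerate}
\item Every $v\notin X$ satisfies
\[
\widehat\ell(v):=|N(v)\cap X|+\sum_{u\in N(v)\setminus X}\varphi(v,u)\le\Bigl(1+\frac\eps2\Bigr)\rho.
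\]
\item $e(X)\le m/4$ and $|X|\le2m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with all heights zero.
While some vertex of height less than~$P$ violates the first property, raise it.
Each vertex is raised at most $P$ times.
A raise of~$v$ changes $\widehat\ell$ only at $v$ and its neighbors, so it takes $O(\deg(v))$ operations if we keep the violating vertices in a queue.
This gives the running time and the first property.
Isolated vertices are never raised, so $|X|\le2m$.

Whenever a vertex~$v$ is raised, Lemma~\ref{lem:cross} gives
\[
\ell(v)\ge(1-x(v))\,\widehat\ell(v)>(1-x(v))\Bigl(1+\frac\eps2\Bigr)\rho.
\]
Let $T$ be the total number of raises. By Lemma~\ref{lem:raises},
\[
\Bigl(1-\frac\eps{16}\Bigr)\Bigl(1+\frac\eps2\Bigr)\rho T
\le\Bigl(1+\frac\eps{16}\Bigr)\Bigl(\rho T+\frac m\eta\Bigr).
\]
The coefficient of $\rho T$ on the left is at least $1+13\eps/32$.
Hence $(11\eps/32)\rho T\le(17/16)m/\eta$, which implies $\rho T\le4m/(\eps\eta)$.
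Every vertex of~$X$ was raised $P$ times, so
\[
e(X)\le\rho|X|\le\frac{\rho T}P\le\frac{4m}{\eps\eta P}=\frac m4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We construct a coloring for which the monochromatic edges have a fractional orientation that gives each vertex of color~$c$ load less than~$\tau_c$.
This suffices by Observation~\ref{obs:orient}.
If $G$ has no edges, any coloring from the lists works.
Otherwise apply Lemma~\ref{lem:peel} and color $G[X]$ recursively, keeping the values $\tau$ and~$\rho$.
It remains to color $W=V\setminus X$.
We assign each edge between $W$ and $X$ entirely to its endpoint in~$W$, and we split the edges inside~$W$ according to~$\varphi$.
This leaves the loads in~$X$ unchanged.

\emph{A good color always exists.}
For a partial coloring, a vertex $v\in W$, and a color $c\in L(v)$, let
\[
r_c(v)=\frac1{\tau_c}\Bigl(|N(v)\cap X\cap V_c|+\sum_{u\in N(v)\cap W\cap V_c}\varphi(v,u)\Bigr).
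\]
Our goal is that $r_c(v)<1$ whenever $v$ has color~$c$.
Every neighbor has at most one color, so $\sum_{c\in L(v)}\tau_cr_c(v)\le\widehat\ell(v)$.
Since $(1+\eps/2)/(1+\eps)\le1-\eps/4$, it follows that
\begin{equation}\label{eq:best}
\min_{c\in L(v)}r_c(v)\le\frac{\widehat\ell(v)}\tau\le\min\Bigl\{\frac{\deg(v)}\tau,\ 1-\frac\eps4\Bigr\}.
\end{equation}

\emph{The algorithm.}
Color the vertices of~$W$ one by one, each with a color minimizing $r_c(v)$.
Then, while some $v\in W$ has $r_c(v)\ge1$ for its own color~$c$, recolor it with a minimizing color.

To count the recolorings, define
\[
\Psi=\sum_c\frac1{\tau_c}\Bigl(\sum_{uv\in E(G[W\cap V_c])}w_{uv}+\sum_{v\in W\cap V_c}q_v\,|N(v)\cap X\cap V_c|\Bigr)\ge0.
\]
By~\eqref{eq:sym}, giving color~$c$ to an uncolored vertex~$v$ increases $\Psi$ by exactly $q_vr_c(v)$.
We have $1\le q_v\le K$ on~$W$.
So \eqref{eq:best} shows that $\Psi\le2Km/\tau$ after the initial coloring, and that every recoloring lowers $\Psi$ by at least $\eps/4$.
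There are therefore at most $8Km/(\eps\tau)$ recolorings, and the goal is met when the process stops.

\emph{Running time.}
Every share inside~$W$ is at least $1/(K+1)$.
Hence each $v\in W$ satisfies $\deg(v)\le(K+1)\widehat\ell(v)\le(K+1)\tau$.

Coloring or recoloring~$v$ takes $O(1+\deg(v))$ operations.
We add up the contributions of its neighbors by color.
If $|L(v)|\le\deg(v)$, we scan the whole list.
Otherwise one of the first $\deg(v)+1$ colors in the list appears on no neighbor and is a minimizer.
We then update, for each neighbor in~$W$, the value $r_c$ of its own color and its membership in a queue of violating vertices.

A recolored vertex is not isolated, so each recoloring costs $O(K\tau)$ operations.
Apart from the recursive call, we thus use $O(n+Pm+K^2m/\eps)$ operations.
The recursive instance has at most $2m$ vertices and $m/4$ edges.
Summing the geometric series gives $2^{O(1/\eps)}(n+m)$.
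\end{proof}

A share in this algorithm depends only on a height difference between $-P$ and~$P$.
All shares therefore have a common denominator with $(1/\eps)^{O(1)}$ bits.
For fixed $\eps$ and a fixed set of threshold values, all numbers have $O(\log n)$ bits, so the algorithm runs in linear time on a word RAM.

\subsection{Clustered coloring}

\begin{corollary}\label{cor:clustered}
Fix $d>0$, and put
\[
k=\lfloor d/2\rfloor+1,\qquad s=\Bigl\lfloor\frac d{2k-d}\Bigr\rfloor+1.
\]
Given a graph with $\mad(G)\le d$ and a list of $k$ colors for each vertex, one can compute in time $O(n)$ a coloring from the lists in which every monochromatic component is a tree on at most $s$ vertices.
\end{corollary}
\begin{proof}
The choice of~$s$ gives $s(2k-d)>d$, that is, $ks/(s+1)>d/2$.
So there is a constant $\eps\in(0,1]$ with $ks/(s+1)\ge(1+\eps)d/2$.
Apply Theorem~\ref{thm:linear} with $\tau_c=s/(s+1)$ for all colors, and then Observation~\ref{obs:trees}.
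The running time is $O(n)$ because $m\le dn/2$.
\end{proof}

With fewer than $k$ colors, no bound on the order of the components is possible, even without lists~\cite{HS,HW}.
As examples, planar graphs of girth at least five have $\mad<10/3$, and those of girth at least six have $\mad<3$.
They can be colored in linear time from lists of size two so that all monochromatic components are trees on at most six and four vertices, respectively.

\section{Conclusion}

Lowering the maximum density with as few deletions as possible is hard.
In contrast, one can efficiently lower it by $(1-\eps)\alpha$ by deleting a set of maximum density below~$\alpha$, for every $\alpha$ and in every graph that is dense enough.

The main open question is whether \DPart{} can be solved in polynomial time without any slack.
For two parts, a running time polynomial in $1/\eps$ in Theorem~\ref{thm:main} would suffice.
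Indeed, rounding each threshold up to the nearest fraction with denominator at most~$n$ does not change the set of solutions, and afterwards $\tau_1+\tau_2-\rho^*(G)\ge n^{-3}$.
The exponential dependence on $1/\eps$ enters the proof of Theorem~\ref{thm:main} only through the local search within a single window.
Can the freedom to reorient edges inside a part be used to shorten that search?

\end{document}
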